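\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\II}{\mathrm{II}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title[Monodromy of the iterated Voisin map]{Uniruled divisors and the monodromy of the iterated Voisin map of every smooth cubic fourfold}
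\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every smooth cubic fourfold, we prove that each iterate $\psi^n$ of the Voisin self-map of its variety of lines has the largest possible monodromy group, the $n$-fold iterated wreath product of $S_{16}$. The key step is that $\psi$ is generically injective on every finite union of uniruled divisors. Smoothness cannot be dropped: we compute the monodromy group of $\psi$ for all nodal cubic fourfolds, and with $15$ nodes $\psi$ is Galois with group $(\Z/2)^4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The lines on a smooth complex cubic fourfold $Y$ are parametrised by a hyperk\"ahler fourfold $F$; see \cite{BD}. Voisin \cite{Voi04} discovered that $F$ carries a rational self-map $\psi\colon F\dashrightarrow F$ of degree $16$, an analogue of the tangent construction on a plane cubic. Amerik and Voisin used its iterates to produce rational points \cite{AV}, and its geometry has been developed in \cite{Ame, OSY, GK24, GK25}.

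A basic invariant of such a map is its monodromy group. F.~Giovenzana and L.~Giovenzana \cite[Theorem~1.3]{GG} proved that it is the symmetric group $S_{16}$ when $Y$ is general. Their argument goes through twisted cubics and the LLSvS variety, and it needs a theorem of Gounelas and Kouvidakis on the branch divisor of $\psi$ for general $Y$. Since monodromy can drop under specialisation, the result does not determine the group of any given cubic. It does not determine the group of $\psi^2$ either, since that depends on how $\psi$ moves its own branch divisor.

We remove the generality assumption and treat all iterates at once. For every smooth cubic fourfold and every $n$, the monodromy group of $\psi^n$ is the full automorphism group of the tree of preimages. We also show that this fails for some cubics with ordinary double points, and we find the group of $\psi$ for all nodal cubics.
\bigskip

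To state the results, we fix some notation. For $L\in F$, the linear space $\Lambda_L:=\bigcap_{p\in L}T_pY$ has dimension $2$ or $3$, and accordingly $L$ is of \emph{type I} or of \emph{type II}; see \cite{CG}. We write $S_{\II}$ for the locus of lines of type II. The map $\psi$ is defined on a general line by
\[
\Lambda_L\cap Y=2L+\psi(L).
\]
Its indeterminacy locus can be complicated. For the Fermat cubic, $S_{\II}$ has $55$ components \cite[Theorem~A]{GK25}, and the formula also breaks down on the lines of $405$ planes.

Section~\ref{sec:branch} describes the ramification of $\psi$. For every smooth $Y$, each component of the branch divisor is ruled by rational curves of degree $3$, and the local monodromy around it is a transposition. For general $Y$, the latter statement follows from \cite[Theorem~B]{GK25} and \cite[Proposition~2.7]{GG}.

Section~\ref{sec:uniruled} contains the main new ingredient. A uniruled prime divisor $D\subset F$ is covered by a unique family of rational curves, and we write $d(D)$ for the Pl\"ucker degree of its general member.

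\begin{theorem}[see Theorem~\ref{thm:uniruled}]\label{intro:uniruled}
Let $Y$ be any smooth cubic fourfold. Then $\psi$ maps every uniruled prime divisor $D\subset F$ birationally onto a uniruled prime divisor, with $d(\psi(D))>\frac52\,d(D)$. Distinct uniruled prime divisors have distinct images.
\end{theorem}

The proof compares two estimates. The symplectic form forces $\psi$ to multiply the degree of a ruling curve by more than $5/2$. On the other hand, the quintic discriminant of the projection from a line prevents two curves with such a large expansion from having the same image.

In Section~\ref{sec:monodromy} we deduce our main result. Let $W_1:=S_{16}$ and $W_n:=S_{16}\wr W_{n-1}$, so that $W_n$ is the automorphism group of the rooted $16$-ary tree of height $n$.

\begin{theorem}[see Theorem~\ref{thm:main}]
For every smooth cubic fourfold and every $n\geq1$, the monodromy group of $\psi^n$ is $W_n$. In particular, the monodromy group of $\psi$ is always $S_{16}$.
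\end{theorem}

The proof is independent of the main theorem of \cite{GG}. Finally, Section~\ref{sec:nodal} deals with \emph{nodal} cubics, whose only singularities are ordinary double points.

\begin{theorem}[see Theorem~\ref{thm:nodal}]
Let $Y$ be a nodal cubic fourfold with $\nu$ nodes. The algebraic fundamental group of the smooth locus of $F$ is $(\Z/2)^k$ for some $k$ with $\nu-11\le k\le 4$, and the monodromy group of $\psi$ is $S_{2^{4-k}}\wr(\Z/2)^k$. If $\nu=15$, then $\psi$ is Galois with group $(\Z/2)^4$.
\end{theorem}

Cubic fourfolds with $15$ nodes exist: they are the ones used to construct the Togliatti quintics; see \cite{Bea, Cat}. Quotients of hyperk\"ahler fourfolds by $(\Z/2)^4$ which admit a symplectic resolution go back to Fujiki \cite{Fuj}.

\section{Cubic scrolls and the branch divisor}\label{sec:branch}

In this section we isolate a closed subset $\Theta\subset F$ outside of which the Voisin map behaves as it does for a general cubic. The symplectic form vanishes on $\Theta$, and this will show that $\Theta$ does not contribute to the branch divisor.

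Until the end of Section~\ref{sec:monodromy}, $Y=V(f)\subset\P(V)$ is an arbitrary smooth cubic fourfold. We use the same symbol for a form and its polarisation, and for a linear subspace of $\P(V)$ and the corresponding subspace of $V$. For $L\in F$, consider
\[
\mu_L\colon V/L\longrightarrow\Sym^2L^\vee,\qquad v\longmapsto f(v,\cdot,\cdot)|_L .
\]
Its kernel is $\Lambda_L/L$. Its image has no base point on $L$ because $Y$ is smooth, so its rank is $3$ (type I) or $2$ (type II). Moreover,
\begin{equation}\label{eq:tangent}
T_LF=\{\alpha\in\Hom(L,V/L)\mid f(\alpha(z),z,z)=0\text{ for all }z\in L\}\supset\Hom(L,\Lambda_L/L).
\end{equation}

Let $\wh F$ be the variety of pairs $(L,\Pi)$, where $\Pi$ is a plane with $L\subset\Pi\subset\Lambda_L$, and let $\pr\colon\wh F\to F$ be the projection. For such a pair we have
\begin{equation}\label{eq:x2u}
f|_\Pi=x^2u,
\end{equation}
where $x$ is an equation of $L$ in $\Pi$ and $u$ is linear. Where $u\neq0$, we get a morphism $\wh\psi(L,\Pi):=V(u)$ extending $\psi$.

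We define $\Theta\subset F$ as the image of the closed subset of $\wh F$ on which $u\in\C x$. It consists of the triple lines and of the lines lying in a plane contained in $Y$. We put
\[
\wh F^\circ:=\pr^{-1}(F\setminus\Theta),\qquad F^\circ:=F\setminus(\Theta\cup S_{\II}).
\]

\subsection{The symplectic form}
By \cite{BD}, the fourfold $F$ is smooth and simply connected, and the incidence correspondence sends a generator of $H^{3,1}(Y)$ to a symplectic form $\sigma$ on $F$. We use the following standard version of Mumford's theorem.

\begin{proposition}[\textit{cf.} \cite{BS, Voi04}]\label{prop:mumford}
Let $T$ be a smooth variety, $\ell_i\colon T\to F$ finitely many morphisms, and $m_i$ integers. If the class of $\sum m_i\ell_i(t)$ in $\mathrm{CH}_1(Y)$ is independent of $t\in T$, then $\sum m_i\ell_i^*\sigma=0$.
\end{proposition}

\begin{lemma}\label{lem:theta}
If $\ell\colon T\to F$ is a morphism from a smooth variety with image in $\Theta$, then $\ell^*\sigma=0$. In particular, $\dim\Theta\le2$.
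\end{lemma}

\begin{proof}
The cubic $Y$ contains finitely many planes (see \textit{e.g.}\ \cite{DIO}). So either $\ell$ factors through the dual of one of them, which has no non-zero $2$-forms, or $3\ell(t)$ is a plane section of $Y$ for general $t$. In the second case we apply Proposition~\ref{prop:mumford}.
\end{proof}

On the smooth locus of a prime divisor $D\subset F$, the form $\sigma$ has rank $2$. Its kernel defines the \emph{characteristic foliation} of $D$; see \cite{HV}. By a \emph{ruling} of $D$ we mean a dominant morphism $\rho\colon T\times\P^1\to D$, where $T$ is a smooth irreducible surface. A rational map from $T\times\P^1$ to a projective variety is defined in codimension $1$, so it becomes a morphism after shrinking $T$. Thus every uniruled prime divisor has a ruling. The first two parts of the next lemma are well known.

\begin{lemma}\label{lem:ruling}
Let $\rho\colon T\times\P^1\to D$ be a ruling, and put $C_t:=\rho(\{t\}\times\P^1)$.
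\begin{enumerate}
\item The form $\rho^*\sigma$ is the pullback of a non-zero $2$-form $\tau$ on $T$.
\item If $L\in D$ is general and $\rho(t,s)=L$, then $\rho$ maps the germ of $\{t\}\times\P^1$ at $s$ isomorphically onto the germ of the characteristic leaf through $L$. Hence $C_t$ depends only on $L$, and not on $\rho$ or $(t,s)$.
\item For general $t$, the curve $C_t$ is disjoint from $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part holds because $\P^1$ has no non-zero $1$-forms and $\sigma|_D\neq0$. The second follows from it, since $\rho$ is \'etale over a general point. If the third failed, a component of $\rho^{-1}(\Theta)$ would dominate $T$. The pullback of $\tau$ to its smooth locus would then be non-zero, contradicting Lemma~\ref{lem:theta}.
\end{proof}

In particular, the degree $d(D)$ of the general curve $C_t$ depends only on $D$.

\subsection{Lines of type II}
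Let $L$ be of type II, and write $\Lambda_L=L\oplus N$. In coordinates $x_0,x_1$ on $L$ and $y$ on $N$, we have
\begin{equation}\label{eq:scroll}
f|_{\Lambda_L}=x_0q_0(y)+x_1q_1(y)+c(y),
\end{equation}
with $q_0,q_1$ quadratic and $c$ cubic. Restricting to the planes $\langle L,y\rangle$, we see that $L\in\Theta$ if and only if $q_0$ and $q_1$ have a common zero in $\P(N)$.

For general $Y$, the description of $\wh F$ as a blow-up is known from \cite{Ame, GK24}. For very general $Y$, the fact that $C_L$ below determines $L$ is contained in \cite[Theorem~0.2]{OSY}.

\begin{lemma}\label{lem:typeII}
The locus $S_{\II}\setminus\Theta$ is smooth of pure dimension $2$, and $\wh F^\circ$ is the blow-up of $F\setminus\Theta$ along it. For $L\in S_{\II}\setminus\Theta$, the following hold:
\begin{enumerate}
\item The curve $C_L:=\wh\psi(\pr^{-1}(L))$ has degree $3$, and it determines $L$.
\item Exactly one line of the surface $\Lambda_L\cap Y$ is disjoint from $L$.
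\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\in S_{\II}\setminus\Theta$. In suitable frames near $L$, the bundle map $\mu$ is the direct sum of the identity of $\sO^2$ and a map $(s_1,s_2)\colon\sO^2\to\sO$. Locally, $S_{\II}=V(s_1,s_2)$ and $\wh F=V(s_1y_1+s_2y_2)\subset F\times\P^1$. For the first assertion it therefore suffices to show that $ds_1$ and $ds_2$ are independent at $L$.

The image of $\mu_L$ is a pencil without base points, so it is spanned by $x_0^2$ and $x_1^2$ for a suitable basis $e_0,e_1$ of $L$. Evaluation on $(e_0,e_1)$ identifies its cokernel with $\C$. By \eqref{eq:tangent}, any $v_0,v_1\in N$ define a tangent vector $e_i\mapsto v_i$. The derivative of $(s_1,s_2)$ along this vector is the linear form
\[
y\longmapsto f(y,v_0,e_1)+f(y,e_0,v_1)=\tfrac13\bigl(q_1(y,v_0)+q_0(y,v_1)\bigr)
\]
on $N$. These forms fill $N^\vee$, because $q_0$ and $q_1$ have no common kernel vector.

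For $y\in\P(N)$, write the points of $\langle L,y\rangle$ as $x_0e_0+x_1e_1+ty$. The residual line $R_y$ is given by $x_0q_0(y)+x_1q_1(y)+tc(y)=0$, and its Pl\"ucker vector is
\[
q_0(y)\,e_1\wedge y+q_1(y)\,y\wedge e_0+c(y)\,e_0\wedge e_1 .
\]
This vector is cubic in $y$ and nowhere zero. The map $y\mapsto R_y$ is injective since $\langle L,R_y\rangle=\langle L,y\rangle$. So $\deg C_L=3$. The lines $R_y$ sweep out the surface \eqref{eq:scroll}, whose singular locus is exactly $L$. This proves (1).

A line in $\Lambda_L$ disjoint from $L$ is a graph $x_i=\lambda_i(y)$ with $\lambda_i$ linear. It lies on $Y$ if and only if $\lambda_0q_0+\lambda_1q_1=-c$. As $q_0$ and $q_1$ are coprime, this equation has exactly one solution.
\end{proof}

We denote by $E\subset\wh F^\circ$ the exceptional divisor, and by $\Delta\subset F$ the closure of the set of lines arising in part (2). Note that $\dim\Delta\le2$.

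The complement of $F^\circ$ has codimension at least $2$. Since $2L+\psi(L)$ is a plane section, Proposition~\ref{prop:mumford} gives Voisin's relation
\begin{equation}\label{eq:minus2}
\psi^*\sigma=-2\sigma .
\end{equation}
Thus $\psi$ is \'etale on $F^\circ$, and integrating $\sigma^2\wedge\bar\sigma^2$ shows that it has degree $16$. For each prime divisor $D\subset F$, the closure $\psi(D)$ of $\psi(D\cap F^\circ)$ is again a prime divisor.

\subsection{Ramification}
Let $\pi\colon X\to F$ be the normalisation of $F$ in the field extension defined by $\psi$. It is finite of degree $16$, and $X$ is birational to the source of $\psi$. By the branch divisor of $\psi$ we mean that of $\pi$.

\begin{theorem}\label{thm:branch}
Let $B\subset F$ be a prime divisor. The prime divisors of $X$ over $B$ are the strict transforms of the prime divisors $D\subset F$ with $\psi(D)=B$, along which $\pi$ is generically unramified, and at most one further divisor. If this further divisor exists, then it has ramification index $2$ and maps birationally onto $B$, and $B$ is uniruled with $d(B)=3$.
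\end{theorem}

\begin{proof}
The natural rational map $\beta\colon X\dashrightarrow\wh F$ is defined in codimension $1$, and $\pi^*\sigma=-2(\pr\circ\beta)^*\sigma$ by \eqref{eq:minus2}. As $\pi$ is finite, the left-hand side is non-zero on every prime divisor of $X$. By Lemma~\ref{lem:theta}, no such divisor is mapped into $\Theta$. Hence $X^\circ:=\beta^{-1}(\wh F^\circ)$ has complement of codimension at least $2$.

On $X^\circ$ we have $\pi=\wh\psi\circ\beta$, so $\beta$ is quasi-finite and birational there. By Zariski's main theorem, $X^\circ$ is an open subset of $\wh F^\circ$; likewise $F^\circ$ is an open subset of $X$. Thus the prime divisors of $X$ are those of $F$ together with some components of $E$. As in \cite[Proposition~2.7]{GG}, the ramification divisor of $\wh\psi$ on $\wh F^\circ$ is
\[
\operatorname{div}(\wh\psi^*\sigma^2)=\operatorname{div}(\pr^*\sigma^2)=E,
\]
which gives the ramification indices.

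Suppose that some component of $E$ dominates $B$. Over a suitable open subset of $S_{\II}$, every such component is a ruling of $B$ by the curves $C_L$. So $d(B)=3$. Let $R\in B$ be general, and let $(L,\Pi)$ and $(L',\Pi')$ be points of these components over $R$. Lemma~\ref{lem:ruling}(2) gives $C_L=C_{L'}$, and Lemma~\ref{lem:typeII} gives $L=L'$. Then $\Pi=\langle L,R\rangle=\Pi'$. So there is only one such component, and it is birational to $B$.
\end{proof}

\section{Uniruled divisors and quintic surfaces}\label{sec:uniruled}

The aim of this section is the following result.

\begin{theorem}\label{thm:uniruled}
Let $D$ and $D'$ be uniruled prime divisors of $F$. Then:
\begin{enumerate}
\item the map $\psi|_D\colon D\dashrightarrow\psi(D)$ is birational;
\item if $\psi(D)=\psi(D')$, then $D=D'$;
\item $d(\psi(D))>\frac52\,d(D)$.
\end{enumerate}
\end{theorem}

\subsection{Degrees along a curve}
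Let $\Gamma$ be a smooth connected projective curve and $\gamma\colon\Gamma\to\wh F^\circ$ a morphism. The line $L$, the residual line $R$ and the plane $\Pi$ define subbundles
\[
\sL,\ \sR\ \subset\ \sP\ \subset\ V\otimes\sO_\Gamma .
\]
We put $d:=-\deg\sL$, $r:=-\deg\sR$ and $a:=-\deg(\sP/\sL)$. So $d$ and $r$ are the Pl\"ucker degrees of $\pr\circ\gamma$ and $\wh\psi\circ\gamma$. By \eqref{eq:x2u}, the form $f$ trivialises $(\sP/\sL)^{\otimes2}\otimes(\sP/\sR)$. Computing $\deg\sP$ in two ways, we obtain
\begin{equation}\label{eq:degrees}
\deg(\sP/\sR)=2a,\qquad r=d+3a .
\end{equation}
We are interested in the three equivalent inequalities
\begin{equation}\label{eq:star}
2r>5d,\qquad 2a>d,\qquad 5a>r .
\end{equation}
They are preserved when $\Gamma$ is replaced by a finite cover. A curve in $F^\circ$ has $a=2d$ and $r=7d$, as in \cite{Ame}, but intersections with $S_{\II}$ lower these numbers.

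\begin{proposition}\label{prop:expansion}
Let $\rho\colon T\times\P^1\to D$ be a ruling. For general $t\in T$, the lift $\P^1\to\wh F^\circ$ of $\rho(t,\cdot)$ satisfies \eqref{eq:star}.
\end{proposition}

\begin{proposition}\label{prop:collision}
Let $\gamma_1,\gamma_2\colon\Gamma\to\wh F^\circ$ both satisfy \eqref{eq:star}. Suppose that $\wh\psi\circ\gamma_1=\wh\psi\circ\gamma_2$ and that the image of this map is not contained in $\Delta$. Then $\gamma_1=\gamma_2$.
\end{proposition}

We first explain how the two propositions combine.

\begin{proof}[Proof of Theorem~\ref{thm:uniruled}]
Suppose that (1) or (2) fails. Then there are uniruled prime divisors $D_1$ and $D_2$, possibly equal, with the same image $B$, such that a general $R\in B$ has distinct preimages $L_i\in D_i\cap F^\circ$. Choose rulings $\rho_i$ of $D_i$. After shrinking their bases, they lift to morphisms $\wh\rho_i\colon T_i\times\P^1\to\wh F^\circ$ all of whose curves satisfy \eqref{eq:star}. As $R$ is general, we have $R\notin\Delta$ and $L_i=\rho_i(t_i,s_i)$ for some $(t_i,s_i)$.

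Both maps $\wh\psi\circ\wh\rho_i$ are rulings of $B$. By Lemma~\ref{lem:ruling}(2), their restrictions to $\{t_i\}\times\P^1$ parametrise the same germ of curve at $R$. So the fibre product $\P^1\times_F\P^1$ contains an irreducible curve through $(s_1,s_2)$ dominating both factors. On its normalisation $\Gamma$ we get two maps as in Proposition~\ref{prop:collision}. They differ because $L_1\neq L_2$, a contradiction.

By (1), the map $\psi$ is birational on the general curve of a ruling of $D$. Hence (3) is the inequality $2r>5d$ of Proposition~\ref{prop:expansion}.
\end{proof}

\subsection{A Lagrangian distribution}
For $L\in F^\circ$, let $\sD_L:=\Hom(L,\Lambda_L/L)$. By \eqref{eq:tangent}, this is a $2$-dimensional subspace of $T_LF$.

\begin{lemma}\label{lem:distribution}
The subspace $\sD_L$ is Lagrangian. If $D\subset F$ is a prime divisor and $L\in D$ is general, then $\sD_L\not\subset T_LD$.
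\end{lemma}

\begin{proof}
The hyperplanes containing $\Lambda_L$ form a net, whose base locus on $Y$ is a curve. Those tangent to $Y$ at a point of this curve form a family of dimension at most $1$. So by Bertini's theorem, $Y\cap H$ is smooth for a general $H$ in the net. The lines on $Y\cap H$ form a smooth surface, which is Lagrangian in $F$ because $H^{3,1}(Y\cap H)=0$; see \cite{Voi92}. Its tangent space at $L$ is $T_LF\cap\Hom(L,H/L)$. This space contains $\sD_L$, hence equals it.

For the second claim, we first check that the lines of $D$ cover $Y$. The lines through a general point of $Y$ form a curve in $F$ whose class remains a Hodge class under all deformations of $Y$. For very general $Y$, the variety $F$ has Picard number $1$ by \cite{BD}. By the hard Lefschetz theorem, the class of this curve is therefore a positive multiple of the cube of the Pl\"ucker class. So the curve meets $D$.

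It follows that the map from the universal line over $D$ to $Y$ is generically \'etale. Thus for general $L\in D$ and general $z\in L$, no non-zero $\alpha\in T_LD$ satisfies $\alpha(z)=0$. But $\sD_L$ contains such an $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Take $t$ general and put $\gamma:=\rho(t,\cdot)$. Then $\tau(t)\neq0$, the curve $\gamma$ avoids $\Theta$, and it passes through a general point $L=\gamma(s)$ of $D$. In particular, it lifts to $\wh F^\circ$.

Consider the differential
\[
d\rho\colon(T_tT\otimes\sO_{\P^1})\oplus\sO_{\P^1}(2)\longrightarrow\gamma^*T_F .
\]
The pullback of $\sigma$ is the non-degenerate form $\tau(t)$ on the first summand, and it has the second summand as its kernel. So the first summand embeds as a trivial symplectic subbundle $\sH$, and the second maps to $\sH^\perp$. Let $\sF\subset\sH^\perp$ be the saturation of its image. Then
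\[
\deg\sF\geq2,\qquad\sF^\perp=\sF\oplus\sH,\qquad\gamma^*T_F/\sF^\perp\simeq\sF^\vee ,
\]
and the fibre of $\sF^\perp$ at $s$ is $T_LD$.

By \eqref{eq:tangent}, the bundle $\sD:=\sL^\vee\otimes(\sP/\sL)$ is a subbundle of $\gamma^*T_F$. It has degree $d-2a$, and its fibre at $s$ is $\sD_L$. By Lemma~\ref{lem:distribution}, the map $\sD\to\sF^\vee$ is non-zero, so its image has degree at most $-2$.

The kernel of this map is a line subbundle of $\sF\oplus\sH$. It is not contained in $\sF$: otherwise $\sF\subset\sD$, and hence $\sD=\sD^\perp\subset\sF^\perp$. So the kernel maps non-trivially to the trivial bundle $\sH$ and has degree at most $0$. We conclude that $d-2a\le-2$.
\end{proof}

\subsection{Two lines with the same residual}
For $R\in F$ and $v\in V$, write $f(z+tv)=t\,q_v(z,t)$ with $z\in R$. The determinant of the quadratic form $q_v$ on $R\oplus\C$ lies in $(\det R^\vee)^{\otimes2}$. It is homogeneous of degree $5$ in $v$ and depends only on $v$ modulo $R$. It thus defines
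\begin{equation}\label{eq:quintic}
\delta_R\colon\Sym^5(V/R)\otimes(\det R)^{\otimes2}\longrightarrow\C .
\end{equation}
This is the equation of the classical discriminant quintic $S_R\subset\P(V/R)$ of the projection from $R$; see \cite{Bea} and \cite[Section~6.4.5]{Huy}.

It is observed in \cite[Lemma~3.2]{GG} that a general pair of lines with the same residual spans a Cayley cubic surface. We show that \eqref{eq:star} forces this surface to degenerate badly.

\begin{proof}[Proof of Proposition~\ref{prop:collision}]
Suppose that $\gamma_1\neq\gamma_2$. We add an index $i$ to the objects attached to $\gamma_i$; the bundle $\sR$ and its degree $-r$ are common to both. By \eqref{eq:degrees}, the line subbundle $\sM_i:=\sP_i/\sR$ of $V/\sR$ has degree $2a_i$, and $5a_i>r\geq0$ by assumption. Given $R$, each of $L_i$ and $\Pi_i$ determines the other. So at a general point of $\Gamma$ we have $L_1\neq L_2$ and $\Pi_1\cap\Pi_2=R$.

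\smallskip
\emph{Case 1: the lines $L_1$ and $L_2$ are skew at a general point.} For $0\le j\le5$, the line bundle
\[
\sM_1^{\otimes j}\otimes\sM_2^{\otimes(5-j)}\otimes(\det\sR)^{\otimes2}
\]
has degree $2ja_1+2(5-j)a_2-2r>0$. Its map to $\sO_\Gamma$ given by \eqref{eq:quintic} is therefore zero. Hence at a general point of $\Gamma$, the quintic $\delta_R$ vanishes identically on $\Lambda/R$, where $\Lambda:=\langle\Pi_1,\Pi_2\rangle$.

Choose coordinates $x_1,x_2,u_1,u_2$ on $\Lambda$ with
\[
R=V(u_1,u_2),\qquad L_1=V(u_2,x_1),\qquad L_2=V(u_1,x_2).
\]
After rescaling, \eqref{eq:x2u} shows that $f|_\Lambda-u_1x_1^2-u_2x_2^2$ is divisible by $u_1u_2$. Completing the squares in $x_1$ and $x_2$, we get coordinates $y_1,y_2,u_1,u_2$ in which
\[
f|_\Lambda=u_1y_1^2+u_2y_2^2+u_1u_2\,\lambda(u_1,u_2),
\]
with $\lambda$ linear. The restriction of $\delta_R$ is $u_1^2u_2^2\lambda$, so $\lambda=0$.

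Now the surface $\Lambda\cap Y$ is singular along $M:=V(y_1,y_2)$. Thus $M$ is of type II and $\Lambda=\Lambda_M$. Comparing with \eqref{eq:scroll}, we see that $M\notin\Theta$. Since $R$ is disjoint from $M$, we get $R\in\Delta$, contrary to the hypothesis.

\smallskip
\emph{Case 2: the lines $L_1$ and $L_2$ always meet.} At a general point, their intersection lies on $\Pi_1\cap\Pi_2=R$. Since $L_i\neq R$ at every point of $\Gamma$, the intersections $\sL_i\cap\sR$ are line subbundles. They agree generically, so they are the same bundle $\sK$. We have
\[
\sR/\sK\simeq\sP_i/\sL_i,\qquad\sL_i/\sK\simeq\sM_i .
\]
Hence $a_1=a_2=:a$ and $\deg\sK=a-r$.

Let $\sE$ be the rank $3$ bundle obtained by gluing $\sL_1$ and $\sL_2$ along $\sK$, so that $\sE/\sK\simeq\sM_1\oplus\sM_2$. Pull back $f$ along the natural map $\sE\to V\otimes\sO_\Gamma$. The resulting cubic form vanishes on the subbundles $\sL_1$ and $\sL_2$, which are distinct in each fibre of $\sE$. It is therefore a section of $(\sM_1\otimes\sM_2\otimes\sE)^\vee$.

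The bundle $\sM_1\otimes\sM_2\otimes\sE$ is filtered by line bundles of degrees $5a-r$, $6a$ and $6a$, all positive. So the section is zero, and at a general point the plane $\langle L_1,L_2\rangle$ lies in $Y$. This contradicts $L_1\notin\Theta$.
\end{proof}

\section{The monodromy group of $\psi^n$ is maximal}\label{sec:monodromy}

We now put together the results of the last two sections. The monodromy group $\Mon_\varphi$ of a generically finite dominant map $\varphi$ is the Galois group of the Galois closure of the corresponding extension of function fields; see \cite{Har}. The local monodromy around a prime divisor $B$ of the target can be read off from the normalisation of the target in this extension: each divisor over $B$ with ramification index $e$ and degree $m$ over $B$ contributes $m$ cycles of length $e$.

\begin{proposition}\label{prop:S16}
For every smooth cubic fourfold, $\Mon_\psi=S_{16}$, and the branch divisor of $\psi$ is not empty.
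\end{proposition}

\begin{proof}
As $F$ is simply connected, $\Mon_\psi$ is generated by the conjugates of the local monodromies around the components of the branch divisor. It is transitive because $F$ is irreducible, so there is at least one component. By Theorem~\ref{thm:branch}, the generators are transpositions. A transitive group generated by transpositions is the full symmetric group.
\end{proof}

The preimages of a general point under $\psi,\psi^2,\dots,\psi^n$ form a rooted $16$-ary tree of height $n$, and this gives an inclusion $\Mon_{\psi^n}\subset W_n$. To prove equality, we look for a transposition at each level. This method is familiar from the iteration of maps in one variable; see \cite{Odo, JKMT}.

\begin{proposition}\label{prop:transposition}
For every $n\geq1$, the group $\Mon_{\psi^n}$ contains a transposition of the $16^n$ leaves.
\end{proposition}

\begin{proof}
Let $B$ be a component of the branch divisor of $\psi$, and put $B_j:=\psi^j(B)$. By Theorems~\ref{thm:branch} and~\ref{thm:uniruled}, all $B_j$ are uniruled, and $d(B_j)>3$ for $j\geq1$.

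For $0\le j\le n-1$, let $\mathfrak D_j$ be the set of prime divisors $D\subset F$ with $\psi^j(D)=B_{n-1}$. By Theorem~\ref{thm:uniruled}, the only uniruled member of $\mathfrak D_j$ is $B_{n-1-j}$, and $\psi^j$ maps it birationally onto $B_{n-1}$. Every component of the branch divisor is uniruled with $d=3$. So $\mathfrak D_j$ contains no such component if $j<n-1$, and $B$ is the only one in $\mathfrak D_{n-1}$.

Theorem~\ref{thm:branch} now gives the following by induction on $j\le n-1$: in the extension defined by $\psi^j$, the valuations over that of $B_{n-1}$ are those of the members of $\mathfrak D_j$, and they are unramified. Applying the theorem once more, we find exactly one ramified valuation over $B_{n-1}$ in the extension defined by $\psi^n$. It has ramification index $2$ and residue degree $1$. So the local monodromy around $B_{n-1}$ is a transposition.
\end{proof}

\begin{theorem}\label{thm:main}
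For every smooth cubic fourfold and every $n\geq1$, we have $\Mon_{\psi^n}=W_n$.
\end{theorem}

\begin{proof}
The case $n=1$ is Proposition~\ref{prop:S16}. By induction, $\Mon_{\psi^n}$ surjects onto $\Mon_{\psi^{n-1}}=W_{n-1}$. The transposition of Proposition~\ref{prop:transposition} preserves the tree, so it exchanges two leaves with the same parent.

The stabiliser of this parent acts on its $16$ children as $\Mon_\psi=S_{16}$, and $\Mon_{\psi^n}$ is transitive on the vertices of level $n-1$. Conjugating, we obtain every transposition of two leaves with a common parent. These generate the kernel of $W_n\to W_{n-1}$.
\end{proof}

We record two consequences. For $n=1$, the first one extends \cite[Proposition~4.3]{GG} to all smooth cubics.

\begin{corollary}
Let $Y$ be any smooth cubic fourfold.
\begin{enumerate}
\item The fibre product of $\psi^n$ with itself has exactly $n+1$ components dominating $F$.
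\item The only fields between $(\psi^n)^*\C(F)$ and $\C(F)$ are the $(\psi^j)^*\C(F)$ with $0\le j\le n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The orbits of $W_n$ on ordered pairs of leaves are classified by the level of their last common ancestor. This gives (1). Intermediate fields correspond to blocks of imprimitivity containing a given leaf. If a block contains two leaves, it contains the orbit of each under the stabiliser of the other, and hence all leaves descending from their last common ancestor. So each block is the set of leaves descending from one vertex, which gives (2).
\end{proof}

\section{Nodal cubic fourfolds}\label{sec:nodal}

In this section $Y$ is a nodal cubic fourfold with $\nu\geq1$ nodes. The local monodromies around the branch divisor are still transpositions, but the smooth locus of $F$ need not be simply connected. We show that this accounts for the whole loss of monodromy.

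\subsection{Lines through a node}
For a node $o=[e_0]$, write $f=x_0q+c$, where $q$ and $c$ are forms in $x_1,\dots,x_5$ and $q$ is non-degenerate. The lines through $o$ form the surface $\Sigma_o=V(q,c)\subset\P^4$. Its singular points are the lines joining $o$ to another node. They are nodes of $\Sigma_o$, since $q$ is a local coordinate there. Thus the minimal resolution $\wt\Sigma_o$ is a K3 surface.

By \cite[Proposition~3.5 and Theorem~3.6]{Leh}, the variety $F$ is a normal irreducible fourfold, and the open set $F':=F\setminus\bigcup_o\Sigma_o$ is smooth and carries a symplectic form $\sigma$. Moreover, intersecting a line with the cone $V(q,c)\subset Y$ gives a birational map from $F$ to the Hilbert square of $\wt\Sigma_o$, under which $\sigma$ corresponds to the usual symplectic form. We define $\mu_L$, $\Lambda_L$ and $\wh F$ as before.

\begin{lemma}\label{lem:nodal}
\leavevmode
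\begin{enumerate}
\item At a line through one node, respectively two nodes, $F$ is analytically isomorphic to $(\C^2/{\pm1})\times\C^2$, respectively $(\C^2/{\pm1})^2$. So blowing up the $\Sigma_o$ gives a crepant resolution $\wt F\to F$, with one exceptional divisor $D_o$ for each node.
\item The map $\wt F\dashrightarrow\wh F$ is a morphism near a general fibre of $D_o\to\Sigma_o$, and $\psi$ sends a general point of $D_o$ into $F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\langle e_0,e_1\rangle$ with $e_1\in\Sigma_o$, and let $V_0:=V(x_0,x_1)$. The nearby lines are spanned by $e_0+v$ and $w$, with $v\in V_0$ and $w\in e_1+V_0$. The equations of $F$ are
\[
c(w)=0,\quad q(w)+3c(w,w,v)=0,\quad 2q(v,w)+3c(w,v,v)=0,\quad q(v)+c(v)=0.
\]
Suppose that $\Sigma_o$ is smooth at $e_1$. The first three equations define a smooth fivefold containing $\Sigma_o=\{v=0\}$, with normal space $e_1^\perp/e_1$; here orthogonals are taken with respect to $q$. The last equation vanishes doubly along $\Sigma_o$, with non-degenerate normal Hessian $q$. The Morse lemma with parameters gives the first local model.

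Otherwise we may take $e_1$ to be a second node. The two middle equations define a smooth sixfold, in which $\{v=0\}$ and $\{w=e_1\}$ are transverse smooth threefolds. As before, the last equation is the sum of the squares of three functions cutting out the first threefold. By symmetry, the same holds for the first equation and the second threefold. These six functions are local coordinates, which proves (1).

For (2), let $e_1\in\Sigma_o$ be general. Then $\mu_L$ has rank $2$, and its kernel is the tangent space $N\subset e_1^\perp/e_1$ of $\Sigma_o$. We claim that $q|_N$ is non-degenerate. If not, there is a local parametrisation $w(s,t)$ of $\Sigma_o$ with $q(w_s,w_s)=q(w_s,w_t)=0$. Differentiating these relations and $q(w,w_s)=0$ gives
\[
w_{ss}\in\langle w,w_s,w_t\rangle^\perp=\langle w,w_s\rangle .
\]
Then $\Sigma_o$ would be covered by lines, which is impossible for a K3 surface.

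Define $s_1,s_2$ near $L$ as in the proof of Lemma~\ref{lem:typeII}; they vanish on $\Sigma_o$. The cokernel of $\mu_L$ is now detected by evaluation on $(e_0,e_0)$, so the linear part of $(s_1,s_2)$ is $v\mapsto\frac23q(v,\cdot)|_N$. The fibre of $D_o$ over $L$ is the conic $V(q)\subset\P(e_1^\perp/e_1)$. By the claim, this linear part has no zero on the conic. So $(s_1:s_2)$ is a morphism near the conic, and it maps the conic onto the fibre $\P(N)$ of $\wh F$.

For general $y\in N$ we have $q(y)\neq0$. So the plane $\langle L,y\rangle$ is not contained in $Y$, and its residual line misses $o$. It misses the other nodes as well, because a node of $Y$ on a plane section $2L+R$ must lie on $L$.
\end{proof}

The fourfold $\wt F$ is symplectic and birational to the Hilbert square of a K3 surface. In particular, it is simply connected, and its holomorphic forms are spanned by $1$, $\sigma$ and $\sigma^2$.

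\begin{proposition}\label{prop:nodal-branch}
The map $\psi$ has degree $16$, and its local monodromy around any prime divisor of $F'$ is trivial or a transposition.
\end{proposition}

\begin{proof}
We first check that the tools of Section~\ref{sec:branch} apply on $F'$. Let $\wt Y$ be the blow-up of $Y$ in the nodes. Pull back the $2$-form of $\wt\Sigma_o$ to a resolution of the strict transform of the cone $V(q,c)$, and push it forward to $H^{3,1}(\wt Y)$. By the description of the birational map above, the incidence correspondence sends this class to $\sigma$, up to a non-zero scalar. So Proposition~\ref{prop:mumford} holds for morphisms to $F'$, with $\mathrm{CH}_1(\wt Y)$ in place of $\mathrm{CH}_1(Y)$.

A plane section $2L+R$ with $L\in F'$ contains no node. Also, $Y$ contains finitely many planes, since each one is determined by a line or a conic on $\Sigma_o$. It follows that Lemmas~\ref{lem:theta} and~\ref{lem:typeII} and relation \eqref{eq:minus2} hold on $F'$ with the same proofs, as does Lemma~\ref{lem:ruling} for rulings with image in $F'$. In particular, $\deg\psi=16$.

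Define $\pi\colon X\to F$ and $\beta\colon X\dashrightarrow\wh F$ as before. The proof of Theorem~\ref{thm:branch} applies to the prime divisors of $X$ whose image under $\pr\circ\beta$ meets $F'$. It remains to show that a prime divisor $A\subset X$ mapping into some $\Sigma_o$ is unramified.

A general line in the divisor $\pi(A)$ lies in no plane of $Y$. So $\pi=\wh\psi\circ\beta$ at the generic point of $A$, and $\dim\beta(A)=3$. The fibres of $\pr$ are lines over the smooth points of $\Sigma_o$, and planes over its finitely many singular points. Hence $A$ dominates $\Sigma_o$. By Lemma~\ref{lem:nodal}(2), its centre on $\wt F$ also has dimension $3$, so $A$ is the strict transform of $D_o$. Since $\sigma^2$ does not vanish along $D_o$, relation \eqref{eq:minus2} shows that $\pi$ is generically unramified along $A$.
\end{proof}

\subsection{The monodromy group}
The lattice count at the end of the next proof is the one used by Beauville \cite{Bea} for even sets of nodes on surfaces.

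\begin{theorem}\label{thm:nodal}
The algebraic fundamental group $G$ of $F'$ is isomorphic to $(\Z/2)^k$, where $2^k$ is the number of sets $I$ of nodes for which $\sum_{o\in I}D_o$ is divisible by $2$ in $H^2(\wt F,\Z)$. We have $\nu-11\le k\le4$ and
\[
\Mon_\psi=S_{2^{4-k}}\wr(\Z/2)^k,
\]
where $(\Z/2)^k$ permutes the $2^k$ factors simply transitively. In particular, $\Mon_\psi\neq S_{16}$ if $\nu\geq12$, and $\psi$ is Galois with group $(\Z/2)^4$ if $\nu=15$.
\end{theorem}

\begin{proof}
Let $U\subset F'$ be a dense open set over which $\pi$ is \'etale. Let $K\subset\Mon_\psi$ be the image of the kernel of $\pi_1(U)\to\pi_1(F')$. By Proposition~\ref{prop:nodal-branch}, the normal subgroup $K$ is generated by transpositions. So it is the product of the symmetric groups of its orbits. The group $\pi_1(F')$ permutes these orbits transitively, and this defines a connected finite \'etale cover $Z'\to F'$.

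By Lemma~\ref{lem:nodal}(2), the map $\psi$ is a morphism to $F'$ on an open subset of $\wt F$ whose complement has codimension at least $2$. That subset is simply connected, so $\psi$ factors through every connected finite \'etale cover of $F'$. The induced map on fibres is constant on the orbits of $K$. Hence $Z'$ dominates every such cover. It follows that $G$ is finite and acts simply transitively on the set of orbits of $K$. Therefore $|G|$ divides $16$, and $\Mon_\psi=S_{16/|G|}\wr G$.

Next we show that $G$ has exponent at most $2$. Let $Z$ be the normalisation of $F$ in $Z'$, and let $\wt Z$ be a $G$-equivariant resolution. There are dominant rational maps $\wt F\dashrightarrow\wt Z\dashrightarrow\wt F$. So the holomorphic forms on $\wt Z$ are spanned by the $G$-invariant forms $1$, $\sigma$ and $\sigma^2$. Each element of $G$ thus has holomorphic Lefschetz number $3$, and hence fixes a point of $Z$. The stabiliser of a point of $Z$ is a quotient of the local fundamental group of $F'$ at its image in $F$. By Lemma~\ref{lem:nodal}(1), this local group is trivial, $\Z/2$ or $(\Z/2)^2$. We conclude that $G\simeq(\Z/2)^k$ with $k\le4$.

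Since $\wt F$ is simply connected, the \'etale double covers of $F'=\wt F\setminus\bigcup D_o$, including the trivial one, correspond to the sets $I$ in the statement. This gives the description of $k$.

Finally, let $h\in H^2(\wt F,\Z)$ be the pullback of the Pl\"ucker class. A smoothing of $Y$ induces a smoothing of $F$, which has a simultaneous resolution with central fibre $\wt F$ after a finite base change; see \cite[Theorem~2.2]{Nam}. So, as in the smooth case \cite{BD}, the lattice $h^\perp$ with the Beauville--Bogomolov form is even, of rank $22$ and of discriminant $3$.

We have $D_o\cdot h^3=0$, and $D_o\cdot D_{o'}\cdot h^2=0$ for $o\neq o'$. By the Fujiki relation, the classes $D_o$ lie in $h^\perp$ and are pairwise orthogonal. They therefore span a totally isotropic subspace of the non-degenerate bilinear space $h^\perp\otimes\Z/2$. Such a subspace has dimension at most $11$, so $k\geq\nu-11$.
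\end{proof}

\begin{thebibliography}{JKMT16}

\bibitem[Ame09]{Ame}
E.~Amerik, \emph{A computation of invariants of a rational self-map}, Ann.\ Fac.\ Sci.\ Toulouse Math.~(6) \textbf{18} (2009), no.~3, 445--457.

\bibitem[AV08]{AV}
E.~Amerik and C.~Voisin, \emph{Potential density of rational points on the variety of lines of a cubic fourfold}, Duke Math.~J.\ \textbf{145} (2008), no.~2, 379--408.

\bibitem[Bea80]{Bea}
A.~Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans $\P^3$ $(\mu(5)=31)$}, in: \emph{Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers}, pp.~207--215, Sijthoff \& Noordhoff, 1980.

\bibitem[BD85]{BD}
A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension $4$}, C.~R.\ Acad.\ Sci.\ Paris S\'er.~I Math.\ \textbf{301} (1985), no.~14, 703--706.

\bibitem[BS83]{BS}
S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer.~J.\ Math.\ \textbf{105} (1983), no.~5, 1235--1253.

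\bibitem[Cat22]{Cat}
F.~Catanese \emph{et al.}, \emph{Varieties of nodal surfaces, coding theory and discriminants of cubic hypersurfaces}, preprint arXiv:2206.05492.

\bibitem[CG72]{CG}
C.\,H.~Clemens and P.\,A.~Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann.\ of Math.~(2) \textbf{95} (1972), 281--356.

\bibitem[DIO23]{DIO}
A.~Degtyarev, I.~Itenberg, and J.\,C.~Ottem, \emph{Planes in cubic fourfolds}, Algebr.\ Geom.\ \textbf{10} (2023), no.~2, 228--258.

\bibitem[Fuj83]{Fuj}
A.~Fujiki, \emph{On primitively symplectic compact K\"ahler $V$-manifolds of dimension four}, in: \emph{Classification of algebraic and analytic manifolds}, pp.~71--250, Progr.\ Math., vol.~39, Birkh\"auser, 1983.

\bibitem[GG26]{GG}
F.~Giovenzana and L.~Giovenzana, \emph{Lines, twisted cubics on cubic fourfolds, and the monodromy of the Voisin map}, \'Epijournal G\'eom.\ Alg\'ebrique \textbf{10} (2026), Article No.~14, arXiv:2412.07483.

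\bibitem[GK24]{GK24}
F.~Gounelas and A.~Kouvidakis, \emph{Geometry of lines on a cubic four-fold}, Int.\ Math.\ Res.\ Not.\ IMRN \textbf{2024}, no.~2, 1373--1421.

\bibitem[GK25]{GK25}
\bysame, \emph{The Fermat cubic and monodromy of lines}, New York J.~Math.\ \textbf{31} (2025), 650--667.

\bibitem[Har79]{Har}
J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math.~J.\ \textbf{46} (1979), no.~4, 685--724.

\bibitem[Huy23]{Huy}
D.~Huybrechts, \emph{The geometry of cubic hypersurfaces}, Cambridge Stud.\ Adv.\ Math., vol.~206, Cambridge Univ.\ Press, 2023.

\bibitem[HV10]{HV}
J.-M.~Hwang and E.~Viehweg, \emph{Characteristic foliation on a hypersurface of general type in a projective symplectic manifold}, Compos.\ Math.\ \textbf{146} (2010), no.~2, 497--506.

\bibitem[JKMT16]{JKMT}
J.~Juul, P.~Kurlberg, K.~Madhu, and T.\,J.~Tucker, \emph{Wreath products and proportions of periodic points}, Int.\ Math.\ Res.\ Not.\ IMRN \textbf{2016}, no.~13, 3944--3969.

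\bibitem[Leh18]{Leh}
C.~Lehn, \emph{Twisted cubics on singular cubic fourfolds---on Starr's fibration}, Math.~Z.\ \textbf{290} (2018), no.~1-2, 379--388, arXiv:1504.06406.

\bibitem[Nam01]{Nam}
Y.~Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math.\ Ann.\ \textbf{319} (2001), no.~3, 597--623.

\bibitem[OSY19]{OSY}
G.~Oberdieck, J.~Shen, and Q.~Yin, \emph{Rational curves in holomorphic symplectic varieties and Gromov--Witten invariants}, Adv.\ Math.\ \textbf{357} (2019), Paper No.~106829.

\bibitem[Odo85]{Odo}
R.\,W.\,K.~Odoni, \emph{The Galois theory of iterates and composites of polynomials}, Proc.\ London Math.\ Soc.~(3) \textbf{51} (1985), no.~3, 385--414.

\bibitem[Voi92]{Voi92}
C.~Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in: \emph{Complex projective geometry}, pp.~294--303, London Math.\ Soc.\ Lecture Note Ser., vol.~179, Cambridge Univ.\ Press, 1992.

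\bibitem[Voi04]{Voi04}
\bysame, \emph{Intrinsic pseudo-volume forms and $K$-correspondences}, in: \emph{The Fano Conference}, pp.~761--792, Univ.\ Torino, 2004.

\end{thebibliography}
\end{document}
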